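\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\Dr}{D_{\rm right}}
\newcommand{\Dl}{D_{\rm left}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Fractional derivatives, extension problem, inversion, one-sided weights, averaging operators}
\subjclass[2020]{Primary: 35R11, 26A33. Secondary: 42B25}

\begin{document}

\title[One-sided equations without maximal functions]{Extension problem and inversion for one-sided \\
fractional derivatives without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernardis, Mart\'in-Reyes, Stinga and Torrea
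that identifies the one-sided fractional derivative
$$\frac1{\Gamma(-\alpha)}\int_0^\infty\frac{f(x+s)-f(x)}{s^{1+\alpha}}\,ds$$
with the Dirichlet-to-Neumann map of a local equation, for $f\in L^p(w)$ and $w\in A_p^+$.
The weighted theory of the one-sided maximal function is replaced by
H\"older's inequality for averages over $(x+h,x+2h)$.
The same argument gives their two inversion theorems for the Weyl fractional integral.
Nothing about weights is used beyond the definitions.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the fractional derivative
$(\Dr)^\a u=\lim_{\e\to0^+}(\Dr)^\a_\e u$, where $0<\a<1$ and
$$(\Dr)^\a_\e u(x)=\frac1{\Gamma(-\a)}\int_\e^\infty\frac{u(x+s)-u(x)}{s^{1+\a}}\,ds,\quad x\in\R.$$
Here $\Dr u=-u'$ on differentiable functions. Writing $u(x-s)$ in place of $u(x+s)$
defines $(\Dl)^\a$. These operators go back to A. Marchaud, see \cite{SKM}, and $(\Dr)^\a$ is
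the formal inverse of the Weyl integral
$$W_\a f(x)=\frac1{\Gamma(\a)}\int_0^\infty f(x+s)\,s^{\a-1}\,ds.$$

In 2007, L. Caffarelli and L. Silvestre \cite{CS} realized the fractional Laplacian as a
Dirichlet-to-Neumann map. P. R. Stinga and J. L. Torrea \cite{ST} then found a semigroup
formula for the extension. With that formula, A. Bernardis, F. J. Mart\'in-Reyes, Stinga and
Torrea \cite{BMST} solved the extension problem for $(\Dr)^\a$ in one-sided weighted spaces.
They also inverted $W_\a$ in such spaces. Our purpose is to derive these results from
basic measure theory.

As in \cite[Remark~4.1]{BMST}, a weight is a measurable function with $0<w<\infty$ a.e.
It belongs to $A_p^+$, $1<p<\infty$, if there is a constant $K$ such that
\begin{equation}\label{Ap}
\bigg(\frac1h\int_{a-h}^aw\bigg)^{1/p}\bigg(\frac1h\int_a^{a+h}w^{1-p'}\bigg)^{1/p'}\le K,
\quad a\in\R,~h>0,
\end{equation}
where $p'=p/(p-1)$. It belongs to $A_1^+$ if, for some $K$ and almost every $y$,
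\begin{equation}\label{A1}
\frac1h\int_{y-2h}^yw\le Kw(y),\quad h>0.
\end{equation}

The main result is the following. It is \cite[Theorem~1.3]{BMST}, together with the case $p=1$
stated in \cite[Theorem~4.3(4)]{BMST}.

\begin{thm}[Extension problem]\label{thm:ext}
Let $1\le p<\infty$, $w\in A_p^+$ and $f\in L^p(w)$. Then
$$U(x,t):=\frac{t^{2\a}}{4^\a\Gamma(\a)}\int_0^\infty e^{-t^2/(4s)}f(x+s)\,\frac{ds}{s^{1+\a}}$$
belongs to $C^\infty(\R\times(0,\infty))$ and satisfies
$$\begin{cases}
-\Dr U+\frac{1-2\a}{t}\,U_t+U_{tt}=0,&\hbox{in}~\R\times(0,\infty),\\
\lim_{t\to0^+}U(\cdot,t)=f,&\hbox{a.e. and in}~L^p(w).
\end{cases}$$
If $c_\a:=4^{\a-1/2}\Gamma(\a)/\Gamma(1-\a)$, then $-c_\a t^{1-2\a}U_t\to(\Dr)^\a f$
in the sense of distributions. More precisely,
\begin{equation}\label{Neumann}
-c_\a\lim_{t\to0^+}\int_\R t^{1-2\a}U_t(x,t)\varphi(x)\,dx=\int_\R f(y)\,(\Dl)^\a\varphi(y)\,dy
\end{equation}
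for every Schwartz function $\varphi$ that vanishes on some half line $(-\infty,a)$, and in particular for
$\varphi\in C_c^\infty(\R)$. If $\int_\R|f(y)|(1+|y|)^{-1-\a}\,dy<\infty$, then \eqref{Neumann}
holds for every Schwartz function.
\end{thm}

The last case is the distributional setting of \cite[Remark~2.6]{BMST}. The one-sided test
functions are those of Stinga and M. Vaughan \cite{SV}. They are needed because $f$ may fail to be tempered:
take $w(x)=e^x$ and $f(x)=e^{-x/(2p)}\chi_{(-\infty,0)}(x)$.

The proof in \cite{BMST} dominates $U$ by the one-sided maximal function $M^+f$ and invokes
the theorem of E. Sawyer \cite{S} that $M^+$ is bounded on $L^p(w)$ for $p>1$. The convergence of the integrals at infinity
comes from a lemma of Mart\'in-Reyes and A. de la Torre \cite{MT}. The later treatment of these spaces
in \cite{SV} uses the same tools. The other proofs of an extension theorem for $(\Dr)^\a$ that we know
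do not cover these data. C. Bucur and F. Ferrari \cite{BF} take $f$ bounded and locally H\"older continuous.
J. E. Gal\'e, P. J. Miana and Stinga \cite{GMS} obtain limits in norm, assuming bounds for a semigroup or
an integrated semigroup. Translations, however, are unbounded on $L^p(w)$ already for $w(x)=|x|^{-1/2}$.

We shall see that no weighted maximal inequality is needed. It is enough to estimate one
average at a time, and this is immediate from \eqref{Ap} if the average is taken over
$(x+h,x+2h)$, leaving a gap after $x$. The kernel of $U$ is dominated by a superposition of
such averages, so both boundary limits of $U$ follow by dominated convergence. The equation and
\eqref{Neumann} are then read from a pair of first order identities for the kernel.

The inversion results come at little extra cost. Recall that $w\in A_{p,q}^+$ if
\begin{equation}\label{Apq}
\bigg(\frac1h\int_{a-h}^aw^q\bigg)^{1/q}\bigg(\frac1h\int_a^{a+h}w^{-p'}\bigg)^{1/p'}\le K,
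\quad a\in\R,~h>0.
\end{equation}

\begin{thm}[Inversion in norm]\label{thm:norm}
Let $1<p<1/\a$, $1/q=1/p-\a$, $w\in A_{p,q}^+$ and $f\in L^p(w^p)$. Then $W_\a|f|<\infty$ a.e. and
$$\lim_{\e\to0^+}(\Dr)^\a_\e W_\a f=f,\quad\hbox{a.e. and in}~L^p(w^p).$$
\end{thm}

\begin{thm}[Pointwise inversion]\label{thm:point}
Let $f$ be a measurable function with $W_\a|f|<\infty$ a.e. Then
$\lim_{\e\to0^+}(\Dr)^\a_\e W_\a f=f$ a.e.
\end{thm}

Theorem \ref{thm:norm} is \cite[Theorem~1.4]{BMST}. Theorem \ref{thm:point} contains
\cite[Theorem~1.5]{BMST}, where finiteness is assumed for all functions in a weighted space.
The original proofs use, besides Sawyer's theorem, two theorems of K. F. Andersen and Sawyer \cite{AS} and
a criterion of L. de Rosa and C. Segovia \cite{RS}. None of them is used here.

Several ingredients are borrowed. For two-sided weights it is known that approximations of the identity
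can be bounded by averaging over a grid instead of using the maximal function. The closest work is that of
D. Cruz-Uribe, K. Moen and S. Rodney \cite[Lemma~4.8 and Theorem~4.9]{CMR}, who credit the idea to S. Treil.
Section \ref{averages} adapts it to $A_p^+$ by means of the gap, itself a familiar device for one-sided weights.
The second kernel in Section \ref{extension} is an analogue of the conjugate function in \cite{CS}, and
the use of cancellation to prove \eqref{Neumann} is as in \cite{BMST}. The kernel in
Section \ref{inversion} is the classical one of \cite[\S6]{SKM}. We do not revisit the other results of \cite{BMST},
such as the maximum principles, the estimates for $\sup_{t>0}|U|$ or the description of the range of $W_\a$.

Section \ref{averages} contains the two lemmas on which everything rests. We prove Theorem \ref{thm:ext}
in Section \ref{extension}, and Theorems \ref{thm:norm} and \ref{thm:point} in Section \ref{inversion}.

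\section{Averages with a gap and one-sided weights}\label{averages}

Let $w\in A_p^+$, $1\le p<\infty$. Since $0<w<\infty$ a.e., conditions \eqref{Ap} and \eqref{A1} force $w$ to be
locally integrable. For every measurable $f$,
\begin{equation}\label{basic}
\bigg(\frac1h\int_a^{a+h}|f|\bigg)^p\int_{a-h}^aw\le K^p\int_a^{a+h}|f|^pw,\quad a\in\R,~h>0.
\end{equation}
For $p>1$ this is H\"older's inequality followed by \eqref{Ap}. For $p=1$ it follows from \eqref{A1}, because
$(a-h,a)\subset(y-2h,y)$ when $a<y<a+h$. In particular, $L^p(w)\subset L^1_{\rm loc}(\R)$.

\begin{defn}\label{def}
For $f\in L^1_{\rm loc}(\R)$ and $h>0$ put
$$B_hf(x)=\frac1h\int_{x+h}^{x+2h}|f(y)|\,dy,\qquad
\Omega_hf(x)=\frac1h\int_{x+h}^{x+2h}|f(y)-f(x)|\,dy.$$
We say that $x$ is a \textbf{regular point} of $f$ if $\Omega_hf(x)$ is bounded for $h>0$ and tends to $0$ as $h\to0^+$.
\end{defn}

Clearly $|\Omega_hf-B_hf|\le|f|$. Hence a Lebesgue point $x$ of $f$ is regular as soon as $\sup_{h\ge1}B_hf(x)<\infty$.

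\begin{lem}\label{lem:gap}
Let $1\le p<\infty$, $w\in A_p^+$ and $f\in L^p(w)$. Then:
\begin{enumerate}[$(a)$]
\item almost every point is a regular point of $f$;
\item $\|\Omega_hf\|_{L^p(w)}$ is bounded for $h>0$ and tends to $0$ as $h\to0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a-h\le x\le a$, then $(x+h,x+2h)\subset(a,a+2h)$. So \eqref{basic}, with $2h$ in place of $h$, gives
\begin{equation}\label{key}
\big(B_hf(x)\big)^p\le(2K)^p\bigg(\int_{a-h}^aw\bigg)^{-1}\int_a^{a+2h}|f|^pw,\quad a-h\le x\le a.
\end{equation}
For $a=x$ and $h\ge1$ the right hand side is at most $(2K)^p\|f\|_{L^p(w)}^p/\int_{x-1}^xw$.
Thus every Lebesgue point is regular, and $(a)$ follows from Lebesgue's differentiation theorem.

Next, integrate \eqref{key} against $w(x)\,dx$ over $(a-h,a)$ and add over $a\in h\Z$. Each point lies in at most two
of the intervals $(a,a+2h)$, so $\|B_hf\|^p_{L^p(w)}\le2(2K)^p\|f\|^p_{L^p(w)}$. Therefore
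$$\|\Omega_hf\|_{L^p(w)}\le(4K+1)\|f\|_{L^p(w)}.$$
If $g\in C_c(\R)$, then $\Omega_hg\to0$ uniformly, with supports in a fixed bounded interval for $h\le1$.
Hence $\Omega_hg\to0$ in $L^p(w)$. From $\Omega_hf\le\Omega_hg+\Omega_h(f-g)$ we get
$$\limsup_{h\to0^+}\|\Omega_hf\|_{L^p(w)}\le(4K+1)\|f-g\|_{L^p(w)}.$$
As $w$ is locally integrable, $C_c(\R)$ is dense in $L^p(w)$, and $(b)$ follows.
\end{proof}

\begin{lem}\label{lem:approx}
Let $k$ be a measurable function on $(0,\infty)$ with $\int_0^\infty k=1$ and $0\le k\le\phi$,
where $\phi$ is nonincreasing and integrable. For $f\in L^1_{\rm loc}(\R)$ and $\e>0$ put
$$T_\e f(x)=\int_0^\infty k(s)f(x+\e s)\,ds.$$
At each regular point $x$ of $f$ the integral converges absolutely, and $T_\e f(x)\to f(x)$ as $\e\to0^+$.
If $f\in L^p(w)$, with $w\in A_p^+$ and $1\le p<\infty$, then $T_\e f\to f$ a.e. and in $L^p(w)$.
\end{lem}

\begin{proof}
Since $\phi(r)/r$ is nonincreasing, $k(s)\le2\int_{s/2}^s\phi(r)\,\frac{dr}r$. By Tonelli's theorem,
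\begin{align*}
\int_0^\infty k(s)|f(x+\e s)-f(x)|\,ds&\le2\int_0^\infty\frac{\phi(r)}{r}\int_r^{2r}|f(x+\e s)-f(x)|\,ds\,dr\\
&=2\int_0^\infty\phi(r)\,\Omega_{\e r}f(x)\,dr.
\end{align*}
At a regular point the last integral is finite, and it tends to $0$ by dominated convergence.
If $f\in L^p(w)$, this happens a.e. by Lemma \ref{lem:gap}$(a)$. Minkowski's integral inequality also gives
$$\|T_\e f-f\|_{L^p(w)}\le2\int_0^\infty\phi(r)\,\|\Omega_{\e r}f\|_{L^p(w)}\,dr,$$
which tends to $0$ by Lemma \ref{lem:gap}$(b)$ and dominated convergence.
\end{proof}

\begin{rem}
{\it The gap is used in \eqref{key}. Without it the averaging interval would overlap $(a-h,a)$, and
the argument would call for the two-sided $A_p$ condition, which fails for $w(x)=e^x$. Note also that both lemmas
hold for $p=1$, although $M^+$ is unbounded on $L^1(\R)$.}
\end{rem}

\section{Extension problem in one-sided weighted spaces}\label{extension}

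Let $\rho(y)=(1+|y|)^{-1-\a}$. From $1+|y|\le(1+|s|)(1+|y-s|)$ we get
\begin{equation}\label{rho}
\rho(s)\le(1+|y-s|)^{1+\a}\rho(y),\quad s,y\in\R.
\end{equation}
For $s,t>0$ write $r=t^2/(4s)$ and define
$$P(s,t)=\frac{t^{2\a}e^{-r}}{4^\a\Gamma(\a)\,s^{1+\a}},\qquad Q(s,t)=\frac{e^{-r}}{\Gamma(1-\a)\,s^\a}.$$
Extended by zero to $s\le0$, both are smooth on $\R\times(0,\infty)$. Subscripts will denote partial derivatives.
One differentiation gives
\begin{equation}\label{CR}
-c_\a t^{1-2\a}P_t=\frac{(r-\a)e^{-r}}{\Gamma(1-\a)\,s^{1+\a}}=Q_s,\qquad
-c_\a t^{1-2\a}P=-\frac{t}{2s}\,Q=Q_t.
\end{equation}
Every partial derivative $\partial P$, of any order $\ge0$, is for $s>0$ a finite sum of terms $c\,t^\beta s^{-1-\a-n}e^{-r}$
with $n\ge0$. Hence
\begin{equation}\label{bound}
|\partial P(s,t)|\le C\rho(s)\chi_{(0,\infty)}(s),\quad\hbox{locally uniformly in}~t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
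\textit{The boundary values.} Let $k=P(\cdot,1)$. The substitution $r=1/(4s)$ shows that $\int_0^\infty k=1$, and
$0\le k\le C\rho$ by \eqref{bound}. Since
$$U(x,t)=\int_0^\infty k(s)f(x+t^2s)\,ds,$$
Lemma \ref{lem:approx} gives $U(\cdot,t)\to f$ a.e. and in $L^p(w)$.

\smallskip

\textit{The equation.} Apply Lemma \ref{lem:approx} to the kernel $\a\rho$, with $\e=1$, at a regular point
$x<a$. It shows that $\int_x^\infty|f(y)|\rho(y-x)\,dy<\infty$. By \eqref{rho},
\begin{equation}\label{tail}
\int_a^\infty|f(y)|\rho(y)\,dy<\infty,\quad\hbox{for every}~a\in\R.
\end{equation}
Let $(x,t)$ range over a compact subset of $(a,\infty)\times(0,\infty)$. By \eqref{bound} and \eqref{rho}, each derivative
of $P(y-x,t)$ is bounded by $C\rho(y)\chi_{(a,\infty)}(y)$. Therefore
$$U(x,t)=\int_\R P(y-x,t)f(y)\,dy$$
converges everywhere and can be differentiated under the integral sign any number of times.
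By \eqref{CR}, the identity $Q_{st}=Q_{ts}$ reads $P_{tt}+\frac{1-2\a}tP_t=P_s$. Thus
$$U_{tt}+\tfrac{1-2\a}t\,U_t=-U_x=\Dr U.$$

\smallskip

\textit{The Neumann condition.} In both cases of the statement there is $a\in[-\infty,\infty)$ such that
$\varphi(y)=0$ for $y<a$ and $\int_a^\infty|f|\rho<\infty$. We have
\begin{equation}\label{test}
\int_0^\infty|\varphi(y-s)|\rho(s)\,ds+\int_0^\infty\frac{|\varphi(y-s)-\varphi(y)|}{s^{1+\a}}\,ds
\le C_\varphi\,\rho(y)\chi_{(a,\infty)}(y).
\end{equation}
Indeed, both integrals vanish for $y\le a$. By \eqref{rho}, the first one is at most
$\rho(y)\int_\R|\varphi(z)|(1+|z|)^{1+\a}\,dz$. In the second one, the range $s<1$ contributes at most
$(1-\a)^{-1}\max_{[y-1,y]}|\varphi'|$. The range $s>1$ contributes at most $|\varphi(y)|/\a$ plus four times the first integral.

Now $\int_0^\infty Q_s\,ds=0$, because $Q$ vanishes at $s=0$ and as $s\to\infty$. So \eqref{CR} and Fubini's theorem,
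which applies by \eqref{bound} and the first term in \eqref{test}, give
\begin{align*}
-c_\a\int_\R t^{1-2\a}U_t(x,t)\varphi(x)\,dx&=\int_\R f(y)\int_0^\infty Q_s(s,t)\varphi(y-s)\,ds\,dy\\
&=\int_\R f(y)\int_0^\infty\frac{(r-\a)e^{-r}}{\Gamma(1-\a)}\,\frac{\varphi(y-s)-\varphi(y)}{s^{1+\a}}\,ds\,dy.
\end{align*}
The first quotient is bounded uniformly in $s$ and $t$. As $t\to0^+$ it tends to $-\a/\Gamma(1-\a)=1/\Gamma(-\a)$.
The second term in \eqref{test} allows us to use dominated convergence, and we obtain \eqref{Neumann}.
\end{proof}

\section{Inversion of the one-sided fractional integral}\label{inversion}

We start with the classical representation of the truncated derivative of $W_\a f$, see \cite[\S6]{SKM}.
We include a proof in order to see that it needs no hypothesis other than the absolute convergence of $W_\a f(x)$.

\begin{lem}\label{lem:kernel}
The function
$$k(s)=\frac{s^\a-(s-1)_+^\a}{\Gamma(\a)\Gamma(1-\a)\,s},\quad s>0,$$
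is positive and decreasing, and $\int_0^\infty k=1$. If $W_\a|f|(x)<\infty$, then
\begin{equation}\label{Marchaud}
(\Dr)^\a_\e W_\a f(x)=\int_0^\infty k(s)f(x+\e s)\,ds,\quad\e>0,
\end{equation}
and the integrals on both sides converge absolutely.
\end{lem}

\begin{proof}
By linearity we may take $f\ge0$. As a function of $t\in(0,s)$, $(s-t)^{\a-1}t^{-1-\a}$ has the primitive
$-(s/t-1)^\a/(\a s)$. Hence Tonelli's theorem gives the first of the identities
\begin{align*}
\int_\e^\infty W_\a f(x+t)\,\frac{dt}{t^{1+\a}}&=\frac1{\a\Gamma(\a)}\int_0^\infty(s/\e-1)_+^\a\,f(x+s)\,\frac{ds}s,\\
\int_\e^\infty W_\a f(x)\,\frac{dt}{t^{1+\a}}&=\frac1{\a\Gamma(\a)}\int_0^\infty(s/\e)^\a f(x+s)\,\frac{ds}s,
\end{align*}
and the second one is immediate. The second line is finite by hypothesis, and it dominates the first.
Subtracting it from the first and dividing by $\Gamma(-\a)=-\Gamma(1-\a)/\a$ we get \eqref{Marchaud}.

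On $(0,1]$ the kernel is a multiple of $s^{\a-1}$. On $[1,\infty)$ its numerator is positive, and decreases by concavity.
Finally, take $x=0$ and $f(y)=e^{-y}$ in \eqref{Marchaud}. Since $W_\a f=f$,
$$\int_0^\infty k(s)e^{-\e s}\,ds=\frac1{\Gamma(-\a)}\int_\e^\infty\frac{e^{-t}-1}{t^{1+\a}}\,dt.$$
As $\e\to0^+$ the last integral tends to $\Gamma(-\a)$, so $\int_0^\infty k=1$ by monotone convergence.
\end{proof}

Thus Lemma \ref{lem:approx} applies to the right hand side of \eqref{Marchaud}, with $\phi=k$.

\begin{proof}[Proof of Theorem \ref{thm:point}]
For all $x\in\R$ and $h>0$,
$$\int_x^{x+h}|f|\le\Gamma(\a)\,h^{1-\a}\,W_\a|f|(x).$$
So $f$ is locally integrable, and $\sup_{h\ge1}B_hf(x)<\infty$ whenever $W_\a|f|(x)<\infty$. Almost every point is
therefore regular, and Lemmas \ref{lem:kernel} and \ref{lem:approx} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
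Since $p<q$ and $q'<p'$, Jensen's inequality and \eqref{Apq} show that $w^p\in A_p^+$ and $w^q\in A_q^+$, both
with constant $K$. By Lemmas \ref{lem:gap}, \ref{lem:approx} and \ref{lem:kernel}, we only have to check that
$$\Gamma(\a)\,W_\a|f|(x)=\sum_{j\in\Z}\int_{2^j}^{2^{j+1}}|f(x+s)|\,s^{\a-1}\,ds\le\sum_{j\in\Z}2^{j\a}B_{2^j}f(x)$$
is finite at each regular point $x$. There $B_hf(x)$ is bounded in $h$, so the sum over $j<0$ converges.

Put $V(h)=\int_x^{x+h}w^q$. H\"older's inequality, \eqref{Apq} with $a=x+h$, and the relation $1/q+1/p'=1-\a$ give
$$h^\a B_hf(x)\le h^{\a-1}\bigg(\int_{x+h}^{x+2h}w^{-p'}\bigg)^{1/p'}\|f\|_{L^p(w^p)}\le K\,V(h)^{-1/q}\|f\|_{L^p(w^p)}.$$
Apply \eqref{basic} to the weight $w^q\in A_q^+$ and the constant function $1$, again with $a=x+h$. It gives
$V(h)\le K^q\big(V(2h)-V(h)\big)$. Hence $V(2^j)\ge(1+K^{-q})^jV(1)$ for $j\ge0$, and the sum over $j\ge0$
converges as well.
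\end{proof}

\end{document}
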